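\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\title{How Well Can We Route Few Agents?\\ Optimally on Trees, Almost Optimally on Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multi-agent path finding (MAPF), $k$ agents have to walk through a graph to their targets without colliding. Minimizing the makespan is W[1]-hard for the parameter $k$, and whether it is fixed-parameter tractable has been open even for trees.

We show that, in every graph, some schedule of minimum makespan moves each agent along only $2^{O(k\log k)}$ shortest paths. From this we derive two algorithms. The first solves MAPF exactly in FPT time on trees and, more generally, for the parameter $k$ plus feedback edge number. It handles the makespan, the sum of costs, and every other monotone function of the arrival times. The second computes a $(1+\varepsilon)$-approximation of the makespan on arbitrary graphs in time $f(k,\varepsilon)\cdot n^{O(1)}$.
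\end{abstract}

\section{Introduction}
Routing agents so that no two are ever in the same place is the time-dependent counterpart of the disjoint paths problem. Under the name \emph{multi-agent path finding} (MAPF), it is the standard model for coordinating robots in warehouses and similar settings~\cite{Stern}. For $k$ agents on $n$ vertices, a search through all placements finds an optimal schedule in time $n^{O(k)}$. The basic question is when the exponent can be made independent of $k$.

With MAPF as their motivation, Kunz, Molter, and Zehavi~\cite{KMZ} studied this question in the temporal graph model of Klobas et al.~\cite{Klobas}. They found a sharp difference between paths and walks. If agents may not revisit vertices, the problem is fixed-parameter tractable (FPT) for $k$ plus the feedback edge number of the underlying graph. If they may, it is FPT for $k$ when the underlying graph is a path, but W[1]-hard already on stars.

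Neither result settles MAPF itself. The hardness proof needs edges that exist only at carefully chosen moments, whereas the graph in MAPF does not change. The algorithm for paths does not apply because agents have to step aside and come back. On a tree with many side branches, each such manoeuvre has many possible locations, and its location affects the timing of all later ones. We show how to control these choices, exactly on tree-like graphs and approximately on all graphs.

\subparagraph{Related Work.}
Optimal MAPF is NP-hard~\cite{YL}, even on trees~\cite{Fio,Geft}. If it does not matter which agent reaches which target, minimizing the makespan is a flow problem~\cite{YLflow}.

Fioravantes et al.~\cite{Fio} proved that minimizing the makespan is W[1]-hard for $k$ and FPT for $k$ plus the makespan. Eiben, Ganian, and Kanj~\cite{EGK} obtained an FPT algorithm for $k$ on rectangular grids by bounding the number of turns of an optimal schedule. Closest to our work, Deligkas et al.~\cite{Trees} gave two FPT algorithms for trees. One exceeds the optimal makespan by a polynomial in $k$. The other is exact, but requires that no vertex has degree two. To our knowledge, the exact problem on general trees has remained open.

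More is known about the total number of moves, an objective for which waiting is free. It is FPT for $k$ plus treewidth and has an additive FPT approximation on all graphs~\cite{Energy}. Recent work treats grids bounded by simple polygons~\cite{Polygons} and a variant with transient agents~\cite{Bentert}.

\subparagraph{Our Contribution.}
Our starting point is a structural result that needs no assumption on the graph.
\begin{itemize}
\item Every schedule can be replaced by one of the same duration in which each agent follows $2^{O(k\log k)}$ shortest paths at full speed and otherwise waits (Theorem~\ref{thm:runs}).
\end{itemize}
The proof uses a counting argument to split time into at most $k!$ intervals inside which the identities of the agents can be ignored. Menger's theorem then applies to each interval.

Our first algorithm resolves the case of trees. It works for the parameter that Kunz et al.\ used for paths, and for all the usual time objectives at once.
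\begin{itemize}
\item Minimizing the makespan or the sum of costs is FPT for $k$ plus the feedback edge number. In fact, the number of Pareto-optimal vectors of arrival times is bounded in these parameters, and all of them can be computed in FPT time (Theorem~\ref{thm:exact}).
\end{itemize}
Our second algorithm reduces arbitrary graphs to this case, at a small loss.
\begin{itemize}
\item On every graph, a schedule whose makespan is within a factor $1+\varepsilon$ of the optimum can be computed in time $f(k,\varepsilon)\cdot n^{O(1)}$ (Theorem~\ref{thm:approx}).
\end{itemize}
By the W[1]-hardness result of~\cite{Fio}, the loss presumably cannot be removed. Both algorithms are deterministic. Their dependence on the parameters is very large, and we do not try to optimize it.

\section{Preliminaries and Problem Definition}
Intervals consist of integers, and $[k]=[1,k]$. Graphs are simple and undirected, and $d$ denotes distance. The \emph{feedback edge number} is the least number of edges whose deletion leaves a forest.

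A \emph{trajectory} $P$ maps an interval of times to vertices so that $P(t-1)$ and $P(t)$ are equal or adjacent. In the second case, $(P(t-1),P(t),t)$ is a \emph{move} in \emph{step} $t$. Two trajectories \emph{conflict} if they are at the same vertex at the same time, or if they \emph{swap}, that is, traverse an edge in opposite directions in the same step. A \emph{schedule} is a family of trajectories without conflicts.

Given distinct sources $s_1,\dots,s_k$ and distinct targets $z_1,\dots,z_k$, together called \emph{terminals}, a \emph{solution} is a schedule $P_1,\dots,P_k$ with $P_i(0)=s_i$ in which $P_i$ eventually stays at $z_i$. The time from which it does so is the \emph{arrival time} of agent $i$. The \emph{makespan} is the maximum of the arrival times, and the \emph{sum of costs} is their sum. A solution \emph{dominates} another if no agent arrives later in it.

\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
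\textsc{Multi-Agent Path Finding}\\[3pt]
Input: A graph $G$ on $n$ vertices and pairs $(s_1,z_1),\dots,(s_k,z_k)$.\\
Task: Find a solution of minimum makespan (or sum of costs), or report that none exists.
\end{minipage}}\end{center}

This is the standard model~\cite{Stern,Fio,Trees}. Unlike in~\cite{KMZ}, agents are present at all times, and an agent may enter a vertex in the step in which another leaves it. Components can be solved separately, so input graphs are assumed to be connected.

Put $K=k+1$. A \emph{junction} with \emph{center} $y$ is a subtree with vertex set $\{y,w\}\uplus A\uplus B$, where $|A|=|B|=K$, in which $w$ is adjacent to $y$ and both $A\cup\{y\}$ and $B\cup\{y\}$ are connected. A junction with a given center can be found in FPT time by color coding~\cite{AYZ}. Junctions play the role of the havens of~\cite{Energy}, and the next lemma is a standard pebble motion argument.

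\begin{lemma}\label{lem:shuffle}
Let $Y$ be a connected graph on $N$ vertices.
\begin{enumerate}
\item[(a)] Any $p$ agents can be brought onto any $p$ vertices, in some order, by $pN$ moves made one at a time.
\item[(b)] If $Y$ contains a junction, then any placement of at most $k$ agents can be turned into any other by $O(k^2N)$ such moves.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a path from an occupied vertex outside the desired set to an empty vertex inside it. Shift the agents on this path, beginning with the foremost, so that only its two ends change their occupancy. Repeat at most $p$ times.

Moves are reversible, so by (a) it suffices to prove (b) for placements inside $A$. Put an imaginary slot on each vertex of $A$. Fix $O(k^2)$ moves that take the slots to $B$ inside the junction, avoiding $w$. Every slot visits $y$, and some slot holds no agent. To transfer an agent to an empty slot, play the sequence until the agent is at $y$ and let it step to $w$. Then play the sequence forwards or backwards until the empty slot is at $y$, let the agent step back, and rewind. At most $2k$ transfers produce any placement.
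\end{proof}

We also use the \emph{gap principle}. Given $s$ numbers, a starting value $r_0$, and a function $R$ with $R(r)\ge r$, put $r_{i+1}=R(r_i)+1$. Then one of the intervals $[r_i,R(r_i)]$ with $i\le s$ contains none of the numbers.

\section{The Structure of Optimal Schedules}
A \emph{run} is a trajectory that follows a shortest path without waiting.

\begin{theorem}\label{thm:runs}
There is a function $q(k)=2^{O(k\log k)}$ with the following property. For every schedule of $k$ agents on a finite time interval, in any graph, there is a schedule on the same interval in which every agent has the same first and last position and its trajectory consists of at most $q(k)$ runs and of waiting.
\end{theorem}

A family of trajectories has \emph{complexity} at most $h$ if there are $h$ runs that together contain all its moves. These runs need not belong to particular agents.

\begin{lemma}\label{lem:cover}
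A trajectory $P$ of complexity at most $h$ consists of at most $h$ runs and of waiting.
\end{lemma}
\begin{proof}
Take a covering run that contains the first move of $P$. Let this move begin at time $t$, and let the last move that $P$ shares with the run end at time $t'$. Then $d(P(t),P(t'))=t'-t$, so $P$ is itself a run on $[t,t']$. Its later moves are covered by the other $h-1$ runs, and we use induction.
\end{proof}

We first treat one agent that has to avoid a few \emph{points}, that is, pairs of a vertex and a time. As in~\cite{EGK}, we distinguish whether the agent has little or much time to spare.

\begin{lemma}\label{lem:variants}
Let $P$ be a trajectory on $[0,L]$ in a connected graph with at least $5k$ vertices. There are at most $5k$ trajectories on $[0,L]$, each with the same ends as $P$ and of complexity $2^{O(k)}$, such that every set of fewer than $k$ points that is avoided by $P$ is avoided by one of them.
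\end{lemma}
\begin{proof}
Let $x=P(0)$, $y=P(L)$, $\sigma=L-d(x,y)$, $N=5k$, and $t_j=4^jN$. The function $t-d(x,P(t))$ is non-decreasing and goes from $0$ to $\sigma$. Wherever it is constant, $P$ is a run. So $P$ has complexity at most $2\sigma+1$, and if $\sigma<7t_N$ we take $P$ alone.

Otherwise choose distinct vertices $x_1,\dots,x_N$ within distance $N$ of $x$, and distinct vertices $y_1,\dots,y_N$ within distance $N$ of $y$. The $j$-th trajectory agrees with $P$ on $[0,t_j]$ and on $[L-t_j,L]$. In between it has five parts:
\begin{enumerate}
\item a run from $P(t_j)$ to $x_j$, starting at time $t_j$;
\item waiting at $x_j$ until time $3t_j$;
\item a run from $x_j$ to $y_j$;
\item waiting at $y_j$;
\item a run from $y_j$ to $P(L-t_j)$, ending at time $L-t_j$.
\end{enumerate}
Part 1 lies within the times $[t_j,3t_j]$, and part 5 within $[L-3t_j,L-t_j]$. Part 3 ends by time $3t_j+d(x,y)+2N\le L-3t_j$. Hence the trajectory is well defined, and its complexity is at most $2t_N+3$.

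For each of the five parts, different indices $j$ give disjoint sets of points. For parts 1 and 5 the times differ, and for parts 2 and 4 the vertices differ. A point $(v,t)$ of part 3 satisfies $|t-d(x,v)-3t_j|\le N$, which determines $j$. Thus $k-1$ points meet the new parts for at most $5(k-1)<N$ indices.
\end{proof}

A \emph{routing} from a vertex set $X$ to a vertex set $Y$ is a schedule that starts on $X$ and ends on $Y$, with no condition on who goes where.

\begin{lemma}\label{lem:anon}
If $|X|\le k$ and there is a routing from $X$ to $Y$ on $[0,L]$, then there is one of complexity $2^{O(k)}$.
\end{lemma}
\begin{proof}
We treat each component separately. A component with fewer than $5k$ vertices has fewer than $2^{5k}$ vertex sets. Cutting out repetitions of the occupied set and waiting at the end leaves at most $k2^{5k}$ moves.

In a larger component, apply Lemma~\ref{lem:variants} to every trajectory of the routing. View the resulting trajectories as directed paths on points, and let $D$ be their union. A set of fewer than $|X|$ points misses one of the original trajectories, and hence misses a path of $D$ from $X\times\{0\}$ to $Y\times\{L\}$. By Menger's theorem, $D$ contains $|X|$ disjoint such paths. Whenever two of them swap, let both wait instead and exchange their continuations. This gives a routing all of whose moves occur in $D$.
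\end{proof}

The new routing may deliver the agents in the wrong order. We compensate by changing what happened \emph{before} it.

\begin{proof}[Proof of Theorem~\ref{thm:runs}]
Let the schedule start at time $0$, and let $X_t$ be the set it occupies at time $t$. Let $\Pi_t$ be the set of all placements $[k]\to X_t$ that \emph{some} schedule reaches at time $t$ from the given initial placement.

Any routing from $X_t$ to $X_{t'}$ on $[t,t']$ defines a bijection $X_t\to X_{t'}$. Appending the routing to a schedule therefore gives an injection $\Pi_t\to\Pi_{t'}$. The given schedule provides such routings, so
\[1=|\Pi_0|\le|\Pi_1|\le\dots\le k!.\]
Moreover, if $|\Pi_t|=|\Pi_{t'}|$, then the injection is onto, whichever routing we use.

Let $h=2^{O(k)}$ be the bound of Lemma~\ref{lem:anon}. We show by induction on $|\Pi_t|$ that every $\pi\in\Pi_t$ is reached by a schedule of complexity at most $|\Pi_t|(h+k)$. Let $t_0$ be the first time with $|\Pi_{t_0}|=|\Pi_t|$. Take a routing of complexity at most $h$ from $X_{t_0}$ to $X_t$ on $[t_0,t]$. It carries some $\pi_0\in\Pi_{t_0}$ to $\pi$. If $t_0=0$, we are done. Otherwise $\pi_0$ arises by one step, and thus by at most $k$ moves, from a member of the smaller set $\Pi_{t_0-1}$, to which the induction hypothesis applies.

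Lemma~\ref{lem:cover} now gives the theorem with $q(k)=k!\,(h+k)$.
\end{proof}

\begin{corollary}\label{cor:paths}
Every solution is dominated by one in which the walk of each agent is a concatenation of at most $k\cdot q(k)$ paths.
\end{corollary}
\begin{proof}
Cut time at the arrival times. In each interval, delete the agents that have arrived together with their targets, and apply Theorem~\ref{thm:runs} to the rest.
\end{proof}

\section{An Exact Algorithm for Tree-Like Graphs}

\begin{theorem}\label{thm:exact}
There are a computable function $f$ and an algorithm that, given an instance with feedback edge number $c$, computes in time $f(k,c)\cdot n^{O(1)}$ a list of at most $f(k,c)$ solutions such that every solution is dominated by one in the list.
\end{theorem}

The list contains an optimum for every non-decreasing function of the arrival times. The idea of the proof is to confine the use of side branches to a few short manoeuvres. We then slide each manoeuvre to one of two locations that are determined by the earlier ones.

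In this section, \emph{bounded} means bounded by a computable function of $k$ and $c$. A solution is \emph{tame} if the walk of each agent is a concatenation of boundedly many paths. In a tame solution, every vertex is an endpoint of boundedly many moves. Inserting boundedly many moves preserves tameness, with a larger bound. A \emph{quiet stretch} of a vertex set $Y$ is a sequence of consecutive steps in which no move has an endpoint in $Y$.

\subsection{Staying Close to a Skeleton}
The \emph{nodes} of a subgraph are its terminals and its vertices of degree other than two. Its \emph{lines} are the paths that remain when the nodes are deleted.

\begin{construction}
As in~\cite{KMZ}, repeatedly delete non-terminal leaves of $G$. The result $H_0$ has $O(k+c)$ nodes and lines. The deleted vertices form trees rooted at vertices of $H_0$. A deleted vertex is \emph{big} if its subtree has at least $K$ vertices. A vertex $y$ is a \emph{stop} if
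\begin{itemize}
\item $y\in H_0$ has a child and has distance more than $K$ from all nodes of $H_0$, or
\item $y\in H_0$ has at least three big children, or
\item $y\notin H_0$ has at least two big children.
\end{itemize}
The \emph{skeleton} $H$ is induced by $H_0$ and all big vertices that have no stop as a proper ancestor.\hfill$\diamond$
\end{construction}

We obtain $H$ from $H_0$ by attaching at most two paths at each of boundedly many vertices. So $H$ has boundedly many nodes and lines, and from now on these terms refer to $H$. Every stop $y$ is the center of a junction that contains no target, except possibly the root in $H_0$ of the tree containing $y$.

The \emph{projection} of a vertex is the closest vertex of $H$, and its \emph{depth} is its distance from $H$. The \emph{siding} at $x\in H$ consists of the other vertices that project to $x$. If it has a vertex of depth $K$, then $x$ is a stop.

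\begin{lemma}\label{lem:depth}
Every solution is dominated by a tame solution that uses boundedly many vertices outside $H$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:paths} we may start with a tame solution. It suffices to bound the depth, since a path has at most two vertices of each positive depth. The used edges outside $H$ form trees hanging from $H$, whose leaves are ends of paths of the solution. Hence boundedly many vertices outside $H$ are \emph{special}, meaning that one of the paths ends there or at least three used edges meet there.

By the gap principle, there is a bounded $\rho\ge K$ such that no special vertex has depth in $[\rho,R]$. We specify $R=R(\rho)>\rho+k$ below. If no used vertex has depth $\rho$, we are done. Otherwise there is a used path $v_0,\dots,v_R$ in which $v_i$ has depth $i$ and $v_0$ is a stop. Call a move from $v_\rho$ to $v_{\rho+1}$ an \emph{entry}, and the opposite move an \emph{exit}. On $v_\rho,\dots,v_R$, agents neither turn around nor pass each other. So at least $R-\rho$ steps elapse between an entry and any later exit.

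We replace the subtree of $v_{\rho+1}$ by a stack. The agents in this subtree now occupy an initial part of $v_{\rho+1},\dots,v_{\rho+k}$. They all shift down at an entry and up at an exit. It remains to ensure that the correct agent is on top at every exit.

Let $Y$ consist of $v_0,\dots,v_{\rho+k}$ and the junction at $v_0$. The number of moves with an endpoint in $Y$ has a bound that depends on $\rho$ but not on $R$. We can therefore choose $R(\rho)$ so large that, between any entry and any later exit, $Y$ has a quiet stretch long enough for Lemma~\ref{lem:shuffle}(b). Before each maximal series of exits, and after the preceding entry, use such a stretch to sort the stack by next exit time. Return all other agents in $Y$ to their places.

This disturbs no agent that has arrived. Indeed, the only possible target in $Y$ is the root in $H_0$ above the stack, and the agents in the stack have yet to visit that root. So the new solution dominates the old one, and it is tame.

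Now repeat the argument, each time with $\rho$ larger than the previous $\rho+k$. Every round removes a used leaf of depth more than $\rho+k$ and creates none. Thus the number of rounds is at most the initial number of used leaves, and all quantities remain bounded.
\end{proof}

An agent may still wait in a siding for a long time. This would tie together the locations of two manoeuvres that are far apart in time, so we make the agent come out in between.

\begin{lemma}\label{lem:unpark}
In Lemma~\ref{lem:depth} we can also ensure that the following set has bounded size:
\[Z=\{(x,t): x\in H\text{ has distance more than $k$ from all nodes, and its siding is occupied at time }t\}.\]
\end{lemma}
\begin{proof}
Boundedly many vertices $x$ occur in $Z$, and we treat them one at a time. Let $Y$ consist of the used part of the siding at $x$ and the vertices of $H$ within distance $k$ of $x$. This set is connected, has bounded size, and contains no target. Its maximal quiet stretches are boundedly many and cover all but boundedly many steps.

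In each such stretch of more than $2k|Y|$ steps, bring the agents in $Y$ onto $H$ by Lemma~\ref{lem:shuffle}(a), and undo these moves at the end of the stretch. During the last, infinite stretch, $Y$ is empty. Now the siding at $x$ is occupied at boundedly many times. We have inserted boundedly many moves and changed neither an arrival time nor the occupancy of another siding.
\end{proof}

\subsection{Hub, Tracks, and Boxes}
Fix a solution as in Lemma~\ref{lem:unpark}. Let $\nu$ be twice the total number of its paths, and put $m=2\nu+3$.

\begin{construction}\label{con:boxes}
Number the vertices along each line. Consider the numbers of vertices of the lines, the distance from $x$ to the closest node for each $(x,t)\in Z$, and the distance $|x-x'|+|t-t'|$ for any two points of $Z$ on the same line. By the gap principle, there is a bounded $r>k$ such that none of these numbers lies in $[r,R]$, where
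\[b=(2k+1)(r+2)\qquad\text{and}\qquad R=2r+10(b+m).\]
The \emph{hub} consists of all vertices whose projection is within distance $r$ of a node. The \emph{tracks} are the components of $H$ outside the hub. We number the vertices of a track $1,\dots,\ell$, and its two neighbors in the hub $0$ and $\ell+1$. Note that $\ell>R-2r$.

The points of $Z$ on a track form clusters of diameter less than $r$. Their distance from each other, and from the nodes, exceeds $R$. For each cluster, let $I$ be its time range extended by one in both directions. During $I$ the agents traverse at most $k(r+2)$ edges. So we can extend the range of positions of the cluster, by at most $k(r+2)$ on each side, to an interval $J$ that no agent enters or leaves along the track during $I$. We call $I\times J$ a \emph{box}. Its sides have length at most $b$.

A \emph{hub step} is a step in which some move has an endpoint in the hub. The \emph{events} are the hub steps and the boxes. The \emph{time} $t_e$ of an event $e$ is its step number or $\min I$, respectively. The \emph{position} of a box is $x_e=\min J$. We order the events by time, breaking ties arbitrarily, and keep this order fixed.\hfill$\diamond$
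\end{construction}

There are boundedly many events. Sidings of tracks are used only inside boxes, and the sidings of a box are empty at its first and last time.

We next describe the traffic on one track by \emph{tokens} that never pass each other. Outside boxes, the tokens are the agents. Suppose that a box is occupied at positions $a_1<\dots<a_s$ at its first time and at $a'_1<\dots<a'_s$ at its last time. After $\tau$ steps of the box, put its $i$-th token at the median of $a_i-\tau$, $a_i'$, and $a_i+\tau$. This keeps the tokens in strict order and inside $J$. They finish in time, because the sorted matching minimizes the largest displacement.

We also fill all integer positions at most $0$ and at least $\ell+1$ with dummy tokens. When an agent enters or leaves the track, all dummies on that side shift with it, so that a dummy becomes a real token or conversely. Number all tokens from left to right, with token $0$ initially at position $0$. The track is initially empty, so token $1$ starts at $\ell+1$. If $x_j(t)$ is the position of token $j$, then
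\begin{equation}\label{eq:motion}
y_j(t):=x_j(t)-j\quad\text{is non-decreasing in $j$ and changes by at most $1$ per step.}
\end{equation}
Conversely, any integer functions satisfying~\eqref{eq:motion} describe a motion without conflicts.

A \emph{lower requirement} $(j,t,x)$ demands $x_j(t)\ge x$, and an \emph{upper requirement} demands $x_j(t)\le x$. To \emph{pin} a token is to impose both. We record the following requirements, all of which our tokens satisfy.
\begin{itemize}
\item At every time, pin the tokens at the two \emph{ends} $0$ and $\ell+1$.
\item For a box $I\times J$ with tokens $j_1,\dots,j_2$, pin these tokens at the first and last time of $I$. For all $t\in I$, also require $x_{j_1-1}(t)\le\min J-1$ and $x_{j_2+1}(t)\ge\max J+1$.
\end{itemize}
The two end edges of the track are traversed at most $\nu$ times. Hence all token numbers in these requirements lie in $[-\nu,\nu+1]$.

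For a requirement $p=(j,t,x)$, write $y(p)=x-j$ and $p^\pm=t\pm y(p)$. The next lemma is a version of McShane's extension formula~\cite{McShane}.

\begin{lemma}\label{lem:extend}
A set of requirements with finitely many values of $j$ and $x$ can be met by a motion satisfying~\eqref{eq:motion} if and only if, for every lower requirement $p=(j,t,x)$ and every upper requirement $\bar p=(\bar j,\bar t,\bar x)$ with $j\le\bar j$,
\begin{equation}\label{eq:pair}
y(p)-y(\bar p)\le|t-\bar t|,\qquad\text{that is,}\qquad p^+\le\bar p^{\,+}\ \text{ or }\ \bar p^{\,-}\le p^-.
\end{equation}
\end{lemma}
\begin{proof}
Necessity follows from~\eqref{eq:motion}. For sufficiency, let $y_0$ be the least value $y(p)$ of any requirement. Define $y_i(\tau)$ as the maximum of $y_0$ and of $y(p)-|\tau-t|$ over all lower requirements $p=(j,t,x)$ with $j\le i$. This satisfies~\eqref{eq:motion} and the lower requirements. It satisfies the upper ones by~\eqref{eq:pair}.
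\end{proof}

\subsection{Relocating the Events}
The \emph{anchors} of a box are its requirements. The anchors of a hub step $t$ are copies of the requirements at the ends of all tracks at times $t-1$ and $t$. The \emph{pattern} of a box records, for each position of $J$, the rooted tree of siding vertices used in the box. It has bounded size. A position $x$ on the same track is \emph{admissible} for the box if the translate of $J$ that starts at $x$ lies in $[m,\ell+1-m]$ and each rooted tree of the pattern embeds in the corresponding siding. The original position is admissible.

A \emph{relocation} gives every event a new time and every box an admissible position. Anchors are translated with their events and keep their token numbers. We demand the following.
\begin{enumerate}
\item[(R1)] The times of the hub steps are positive and strictly increasing.
\item[(R2)] Let $p$ and $\bar p$ be anchors on the same track such that the event of $p$ precedes that of $\bar p$. Each of the inequalities $p^+\le\bar p^{\,+}$ and $p^-\le\bar p^{\,-}$ that held originally still holds.
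\item[(R3)] Let a box $e$ precede a box $g$ on the same track. Each of the inequalities $t_g+x_g>t_e+x_e+2b$ and $t_g-x_g>t_e-x_e+2b$ that held originally still holds.
\end{enumerate}
Originally, $t_g-t_e+|x_g-x_e|>2b$. So (R3) keeps at least one inequality for each pair, and the relocated boxes are disjoint.

\begin{lemma}\label{lem:relocate}
For every relocation, there is a solution that performs the same hub steps, with the same agents, at their new times.
\end{lemma}
\begin{proof}
Fix a track. Between consecutive hub steps, the requirements at one end differ only in their time. Call such a family a \emph{segment}, including the families before the first and after the last hub step. The new requirements are the translated anchors of the boxes, and the segments stretched or shortened to fit the new times. We verify~\eqref{eq:pair} for a lower requirement $p$ and an upper requirement $\bar p$ with $j\le\bar j$.

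\emph{Case 1: both belong to the same box or the same end.} A box is translated rigidly. At an end, $y$ changes by at most one per step, by (R1).

\emph{Case 2: they belong to different boxes.} Suppose that the box of $p$ comes first. We claim that originally $p^+\le\bar p^{\,+}$. If $t\le\bar t$, this is~\eqref{eq:pair}. Otherwise the boxes overlap in time and $0<t-\bar t\le b$. By the choice of $R$ they are then so far apart that $|y(p)-y(\bar p)|>b$. Now~\eqref{eq:pair} forces $y(\bar p)-y(p)>b$, and the claim follows. By (R2) the inequality survives. If the box of $\bar p$ comes first, the same argument applies to $\bar p^{\,-}\le p^-$.

\emph{Case 3: $p$ is at the left end or $\bar p$ is at the right end, and Case 1 does not apply.} By admissibility, $\bar x-x\ge m-1>\bar j-j$. Hence $y(p)<y(\bar p)$.

\emph{Case 4: $p$ is at the right end or $\bar p$ is at the left end, and Case 1 does not apply.} Regard an anchor of a box as a segment with one member. Originally $y(p)-y(\bar p)>b+1$, by the choice of $R$, and~\eqref{eq:pair} held for all pairs from the two segments. So one segment ended more than $b+1$ steps before the other began. The last member of the earlier segment and the first member of the later one are anchors, and their events come in this order. They satisfied $p^+\le\bar p^{\,+}$ if the lower segment is the earlier one, and $\bar p^{\,-}\le p^-$ otherwise. By (R2) this survives. It extends to all members of the two new segments, since $p^+$ and $p^-$ increase with time along a segment.

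Lemma~\ref{lem:extend} now gives a motion of the tokens. Since the tokens at the ends are pinned at all times, tokens enter and leave the track exactly in the prescribed hub steps.

Each token takes part in its entries, exits, and boxes in the original order. For two hub steps this is (R1). Otherwise, consider the last pin of the token in the earlier event and its first pin in the later one. Both inequalities of (R2) held for these pins, and their sum says that the times are in order. In particular, a box lies after the entries and before the exits of its tokens.

In each relocated box, the tokens start and finish at the prescribed positions, and all other tokens stay outside. We may therefore replace their motion by the original motion of the agents in that box, using an embedding of its pattern. The boxes are disjoint, so this creates no conflict. In the hub, we perform the hub steps and otherwise wait. By induction along the order of the events, each event involves the same agents in the same roles as before. Thus every agent ends at its target.
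\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take any solution, and apply Lemma~\ref{lem:unpark} and Construction~\ref{con:boxes}. We define a relocation by placing the events in order. We maintain that no hub step becomes later, and that for no box does $t_e-x_e$ or $t_e+x_e$ increase. Conditions (R1)--(R3) bound these quantities from below in terms of earlier events. So the original placement of the next event always satisfies its conditions.

A hub step receives the least time that satisfies its conditions. For a box $e$, the conditions on its new time $t$ and position $x$ take the form
\[t-x\ge\alpha\qquad\text{and}\qquad t+x\ge\beta.\]
Both bounds are finite, because the tokens of the box entered in earlier hub steps. Let $x^*=(\beta-\alpha)/2$. If $x_e\ge x^*$, choose the least admissible $x\ge x^*$ and put $t=\alpha+x$. Then $x\le x_e$, so
\[t-x=\alpha\le t_e-x_e\qquad\text{and}\qquad\beta\le t+x=\alpha+2x\le t_e+x_e.\]
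If $x_e<x^*$, symmetrically choose the greatest admissible $x\le x^*$ and put $t=\beta-x$.

Every positive arrival time is the time of a hub step. Hence the solution of Lemma~\ref{lem:relocate} dominates the given one. It can be reconstructed from the following data:
\begin{itemize}
\item the numbers $r$ and $m$, and the ordered list of events;
\item the rooted trees used in the sidings of the hub, up to isomorphism, and the moves of each hub step;
\item for each box, its track, its pattern, and the moves inside it;
\item the anchors relative to their events or track ends, and the inequalities kept by (R2) and (R3);
\item one bit per box, which says whether $x_e\ge x^*$.
\end{itemize}
There are boundedly many possibilities for these data, and the algorithm tries them all. For each, it finds the admissible positions, and an embedding of the trees used in the hub, by rooted subtree isomorphism. Any embedding will do. It then places the events as above and computes the motion of Lemma~\ref{lem:extend}. All event times are at most a bounded multiple of $n$, so this takes FPT time. The algorithm adds the result to its list if it is a solution.
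\end{proof}

\section{An Approximation Scheme for All Graphs}

\begin{theorem}\label{thm:approx}
There are a computable function $f$ and an algorithm that, given any instance and a rational $\varepsilon\in(0,1]$, runs in time $f(k,\varepsilon)\cdot n^{O(1)}$ and returns a solution whose makespan is at most $1+\varepsilon$ times the optimum, or correctly reports that there is no solution.
\end{theorem}

We construct a subgraph with small feedback edge number that contains a nearly optimal solution, and then apply Theorem~\ref{thm:exact}. A conflict near a junction can be repaired cheaply. So the subgraph only has to offer enough alternatives to the long corridors, in which agents cannot pass each other.

\subsection{Choosing a Subgraph}
Suppose that $G$ is not a cycle, and let $\delta\ge3K$. A \emph{corridor} is a maximal path of degree-two vertices that has at least $\delta$ vertices. The \emph{rooms} are the components that remain when all corridors are deleted. A room is a \emph{dead end} if it has fewer than $2K$ vertices and exactly one edge to a corridor. A \emph{region} is a corridor together with its adjacent dead ends. Vertices outside regions are \emph{open}, and the open neighbors of a region are its \emph{doors}. A region has feedback edge number $O(k^2)$ and is attached to the rest of $G$ by at most two edges.

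\begin{lemma}\label{lem:rooms}
If $G$ has a junction, then every open vertex is within distance $2\delta$ of the center of a junction. If $G$ has none, then its feedback edge number is bounded by a computable function of $k$.
\end{lemma}
\begin{proof}
We claim that every shortest path $v_0,\dots,v_{2\delta}$ with $v_0$ open contains a center. Suppose not. The path is induced, so $v_K,\dots,v_{2\delta-K}$ have degree two and lie in a corridor. Some $u=v_i$ with $i<K$ is adjacent to the end of this corridor and has degree other than two. Let $A=\{v_{i+1},\dots,v_{i+K}\}$, and let $C$ be the component of $G-A$ containing $u$.

If $|C|\ge2K$, then $u$ has at least two neighbors in $C$. Take a spanning tree of $C$ with two edges at $u$, and split its branches at $u$ into two nonempty groups. One group has at least $K$ vertices. Together with $A$, this makes $u$ a center. So $|C|<2K$. A second edge from the room of $u$ to a corridor would put at least $\delta-K\ge2K$ vertices into $C$. Hence $C$ is a dead end containing $v_0$, a contradiction.

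If no such path starts at an open vertex, then all of $G$ is within distance $2\delta$ of it. This proves the first statement. For the second, take $\delta=3K$. Without junctions, all degrees are at most $2K$. If there is an open vertex, the claim bounds the radius and thus the size of $G$. Otherwise $G$ is a single region.
\end{proof}

From now on assume that $G$ has a junction. In this section, \emph{small} means bounded by a computable function of $k$ alone. We fix a guess $\Lambda$ for the makespan, and assume that $\delta$ exceeds a sufficiently large small threshold. Put $q=q(k)$ and $N=\lceil\Lambda/\delta\rceil+2q$. A walk of length at most $\Lambda$ that consists of at most $q$ shortest paths makes at most $N$ visits to regions. Indeed, each visit crosses a whole corridor or contains an end of one of the paths.

In the subgraph induced by the open vertices, perturb the edge lengths slightly to make shortest paths unique. Call these paths \emph{canonical}. Two of them intersect in a subpath, if at all, so a union of $s$ of them has feedback edge number at most $s^2$. To \emph{tidy} a shortest path of $G$, replace each maximal open subpath by the canonical path with the same ends. The result is again a shortest path, and it visits the same regions.

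\begin{construction}\label{con:subgraph}
Let $\mathcal R_0$ be the set of regions containing terminals. Let $W_j$ denote the set of open terminals and doors of regions in $\mathcal R_j$. For $j=0,\dots,kN$, start with $\mathcal R_{j+1}=\mathcal R_j$. Then, for all $u,v\in W_j$ and $h\in[q]$, do the following $k(N+1)$ times.
\begin{quote}
Find a walk of minimum length from $u$ to $v$ that consists of at most $h$ shortest paths of $G$ and avoids the regions currently in $\mathcal R_{j+1}$. If it exists and has length at most $\Lambda$, tidy its paths, \emph{store} it, and add its regions to $\mathcal R_{j+1}$.
\end{quote}
Mark all vertices of $W_{kN+1}$. On each stored walk, mark at most $\Lambda/\delta+1$ open vertices so that each of its open vertices is within $\delta$ steps of a marked one. For each marked vertex, select a junction as in Lemma~\ref{lem:rooms} and a tidied shortest path to its center.

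Let $G'$ be the union of the terminals, the stored walks, the selected paths and junctions, and all regions that contain a terminal or meet one of these walks or paths. Each region is taken with the edges to its doors.\hfill$\diamond$
\end{construction}

Each search takes polynomial time: a shortest path of $G$ between two vertices can avoid a set exactly if deleting the set preserves their distance. The graph $G'$ is a union of canonical paths, regions, and single edges and vertices, whose number is bounded in $k$ and $N$. So its feedback edge number is bounded by a computable function of $k$ and $N$.

\begin{lemma}\label{lem:reroute}
If $G$ has a solution of makespan at most $\Lambda$, then $G'$ contains trajectories $P_1,\dots,P_k$ on $[0,\Lambda]$ from the sources to their targets such that
\begin{enumerate}
\item[(a)] each consists of a small number of runs of $G$ and of waiting;
\item[(b)] all conflicts occur at open vertices or on edges between them;
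\item[(c)] every open vertex they visit is within distance $3\delta$ in $G'$ of the center of a junction of $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:runs}, take a solution with at most $q$ runs per agent. It meets at most $kN$ regions. So for some $j\le kN$ it meets no region of $\mathcal R_{j+1}\setminus\mathcal R_j$.

An \emph{excursion} is a maximal part of a trajectory outside the regions of $\mathcal R_j$. There are at most $k(N+1)$ excursions, and their ends lie in $W_j$. An excursion from $u$ to $v$ with $h\ge1$ runs avoids all of $\mathcal R_{j+1}$. Hence each search for $(u,v,h)$ in round $j$ stored a walk that is no longer than the excursion. Assign the results of distinct searches to these excursions. Replace each excursion by following its stored walk at full speed and then waiting.

The assigned walks avoid $\mathcal R_j$ and share no region, and nothing changes inside the regions of $\mathcal R_j$. This gives (b). The marked vertices give (c).

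For (a), at most $2q$ excursions of an agent contain the first or last time of one of its runs. Each is replaced by at most $q$ runs. Every other excursion with a move lies inside a run and is replaced by a walk of the same length, so that run remains a run. Thus each agent has $O(q^2)$ runs.
\end{proof}

\subsection{Removing the Conflicts}
It is essential that the bound in (a) does not depend on $\Lambda/\delta$, since each repair will cost time proportional to $\delta$.

\begin{lemma}\label{lem:repair}
There is a computable function $g$ such that, if $G$ has a solution of makespan at most $\Lambda$, then $G'$ has one of makespan at most $\Lambda+g(k)\delta$.
\end{lemma}
\begin{proof}
Take the trajectories of Lemma~\ref{lem:reroute}. We first reduce the number of conflicts by allowing short jumps. We then show that the remaining conflicts are near junctions, and finally repair them.

\emph{Introducing delays.} Cut $[0,\Lambda]$ into a small number of \emph{epochs}, in each of which every agent either runs or waits throughout. Consider two running agents $i$ and $j$ in one epoch. The \emph{lag} of a vertex that both visit is the time of $i$'s visit minus that of $j$'s. Distances determine which of three vertices on a shortest path is the middle one. So the two agents visit their common vertices in the same order or in opposite orders. If there are at least two common vertices and the order is the same, call the agents \emph{parallel}. In that case all lags have one value $\lambda_{ij}$. Otherwise all lags are distinct.

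Let $M=2k$. Greedily choose $\Delta_i\in[M]$ so that
\[\lambda_{ij}\notin\{\Delta_j-\Delta_i,\ \Delta_j,\ -\Delta_i\}\quad\text{for all parallel }i,j.\]
This is possible because at most $2(k-1)$ values are forbidden for each agent. If a running agent $i$ visits open vertices in the epoch, let $a_i$ and $b_i$ be the first and last time it does so. At the times $t$ with $a_i+\Delta_i<t<b_i$, put it at $P_i(t-\Delta_i)$ instead of $P_i(t)$. In the interior of the epoch, also displace the agents that wait at open vertices by at most $k$ in $G'$, so that all waiting agents have distinct positions. There is room for this by Lemma~\ref{lem:reroute}(c).

An agent \emph{jumps} in the steps in which such a modification begins or ends. There is a small number of jumps. Each is within a small distance of an open vertex visited by the original trajectories. Every modified position is within distance $M$ in $G'$ of the original one.

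\emph{The number of conflicts is small.} We may ignore jumps and the boundaries of epochs. Two waiting agents do not conflict, and a running agent meets a waiting one at most twice. Two running agents that are not parallel have distinct lags. So each of their four combinations of delays gives at most one vertex conflict and one swap. Parallel agents $i$ and $j$ conflict only when neither is delayed. Such a conflict is at an open vertex, so its time lies in $[a_i,a_i+\Delta_i]\cup\{b_i\}$.

\emph{Every conflict is within a small distance of a visited open vertex.} This is clear for conflicts between unmodified agents, and for those involving a jump or a displaced waiting agent. So let a delayed agent $i$ conflict with an agent $j$ at time $t$.Suppose that $P_i$ visits no open vertex during $[t-2M-3,t+2M+3]$. Then this interval lies within $[a_i,b_i]$, and during it $P_i$ moves through a corridor. Also, $P_j(t)$ is within distance $2M+1$ of $P_i(t)$. If $j$ moves in the same direction, then the two agents are parallel, and the choice of the delays excludes the conflict. If $j$ waits or moves in the opposite direction, then $P_i$ and $P_j$ conflict inside the corridor, at most $2M+1$ steps before or after $t$. This contradicts Lemma~\ref{lem:reroute}(b).

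\emph{Repairing.} Call step $t$ \emph{faulty} if it has a jump or a swap, or if two agents share a vertex at time $t-1$ or $t$. The number of faulty steps is small. Consider a maximal block of consecutive faulty steps. At its beginning and at its end, the agents have distinct positions. During the block, each agent stays within a small distance $B$ of where it began, measured in $G'$.

Let $\phi(v)$ be the distance in $G'$ from $v$ to the closest center of a junction of $G'$. Since $\delta$ is large enough, every agent that jumps or has a conflict in the block begins with $\phi\le4\delta$. For the same reason, there is a $\theta\in[4\delta,5\delta]$ such that no agent begins with $|\phi-\theta|\le B$.

The agents with $\phi>\theta$ remain in that set and make no faults. Let them perform the block while the others wait. Then consider another agent, which has to get from $u$ to $u'$. The set $\{v:\phi(v)<\theta\}$ contains a connected subgraph on $O(\delta)$ vertices that includes $u$, $u'$, and a junction. By Lemma~\ref{lem:shuffle}(b), we can exchange the contents of $u$ and $u'$ in $O(k^2\delta)$ steps and restore everything else. The arcs $(u,u')$ of these agents form disjoint paths and cycles, so at most $k$ such exchanges bring them all to their positions at the end of the block.

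Each block thus costs $O(k^3\delta)$ extra steps, and the number of blocks is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
If $G$ has no junction, then it is a cycle or Lemma~\ref{lem:rooms} bounds its feedback edge number, and Theorem~\ref{thm:exact} solves the instance. So assume that it has one. If there is a solution, Theorem~\ref{thm:runs} gives one with at most $kqn$ moves. Deleting the steps without moves shows that the optimum is at most $kqn$.

For each $\Lambda\le kqn$, put $\delta=\lfloor\varepsilon\Lambda/g(k)\rfloor$. If $\delta$ is below the threshold needed above, then $\Lambda$ is bounded in $k$ and $\varepsilon$. In this case we look for a solution of makespan at most $\Lambda$ with the algorithm of Fioravantes et al.~\cite{Fio}, which is FPT for $k+\Lambda$. Otherwise $\Lambda/\delta\le2g(k)/\varepsilon$. So Construction~\ref{con:subgraph} takes FPT time, and the feedback edge number of $G'$ is bounded in $k$ and $\varepsilon$. We solve the instance optimally in $G'$ by Theorem~\ref{thm:exact}.

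We return the best solution found, if any. When $\Lambda$ equals the optimum, either the exact algorithm succeeds or, by Lemma~\ref{lem:repair}, we find a solution of makespan at most $\Lambda+g(k)\delta\le(1+\varepsilon)\Lambda$.
\end{proof}

\section{Conclusion}
For the number of agents as the parameter, MAPF can be solved exactly on graphs of small feedback edge number, and its makespan can be approximated arbitrarily well on all graphs. Both results rest on the fact that the identities of the agents matter in fewer than $k!$ steps of a suitable optimal schedule. Since the optimal makespan is at most $k\,q(k)\,n$, a scheme with running time $f(k)\cdot(n/\varepsilon)^{O(1)}$ would solve the problem exactly and would imply FPT${}={}$W[1].

The repairs of Lemma~\ref{lem:repair} may move agents that have already arrived. This is harmless for the makespan only, which leaves the following question.
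\begin{itemize}
\item Does the sum of costs have a parameterized approximation scheme on all graphs?
\end{itemize}
The counting argument in Theorem~\ref{thm:runs} works for temporal graphs and for any collision rule that ignores identities. Lemma~\ref{lem:anon}, however, needs a static graph in which agents may follow each other directly.
\begin{itemize}
\item Do our algorithms extend to static graphs under the stricter collision rule of~\cite{KMZ}?
\end{itemize}
Finally, the repeated use of the gap principle makes our running times impractical.
\begin{itemize}
\item Can $q(k)$ be made polynomial, and can MAPF on trees be solved in time $2^{k^{O(1)}}n^{O(1)}$?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{Journal of the ACM}, 42(4):844--856, 1995.
\bibitem{Bentert} M.~Bentert, E.~Eiben, F.~V. Fomin, and P.~A. Golovach. Routing multiple agents below the sum of distances. arXiv:2609.18802, 2026.
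\bibitem{Polygons} A.~Deligkas, E.~Eiben, R.~Ganian, and I.~Kanj. Coordinated motion planning is FPT on discretized simple polygons. arXiv:2605.07570, 2026.
\bibitem{Energy} A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan. Parameterized algorithms for coordinated motion planning: Minimizing energy. In \emph{ICALP}, 2024.
\bibitem{Trees} A.~Deligkas, E.~Eiben, R.~Ganian, I.~Kanj, and M.~S. Ramanujan. Parameterized algorithms for multiagent pathfinding on trees. In \emph{AAMAS}, 2025.
\bibitem{EGK} E.~Eiben, R.~Ganian, and I.~Kanj. The parameterized complexity of coordinated motion planning. In \emph{SoCG}, 2023.
\bibitem{Fio} F.~Fioravantes, D.~Knop, J.~M. K\v{r}i\v{s}\v{t}an, N.~Melissinos, and M.~Opler. Exact algorithms and lowerbounds for multiagent pathfinding: Power of treelike topology. In \emph{AAAI}, 2024. arXiv:2312.09646.
\bibitem{Geft} T.~Geft. Hardness of multi-agent path finding on trees: A unified approach. arXiv:2606.06686, 2026.
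\bibitem{Klobas} N.~Klobas, G.~B. Mertzios, H.~Molter, R.~Niedermeier, and P.~Zschoche. Interference-free walks in time: Temporally disjoint paths. In \emph{IJCAI}, 2021. arXiv:2105.08335.
\bibitem{KMZ} P.~Kunz, H.~Molter, and M.~Zehavi. In which graph structures can we efficiently find temporally disjoint paths and walks? In \emph{IJCAI}, 2023. arXiv:2301.10503.
\bibitem{McShane} E.~J. McShane. Extension of range of functions. \emph{Bulletin of the AMS}, 40:837--842, 1934.
\bibitem{Stern} R.~Stern et al. Multi-agent pathfinding: Definitions, variants, and benchmarks. In \emph{SoCS}, 2019.
\bibitem{YLflow} J.~Yu and S.~M. LaValle. Multi-agent path planning and network flow. In \emph{WAFR}, 2012.
\bibitem{YL} J.~Yu and S.~M. LaValle. Structure and intractability of optimal multi-robot path planning on graphs. In \emph{AAAI}, 2013.
\end{thebibliography}
\end{document}
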